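\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoremx}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\gr}{gr}
\newcommand{\HH}[2]{\operatorname{H}^{#1}_{\mathfrak m}(#2)}
\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathbf a}
\newcommand{\fb}{\mathbf b}
\newcommand{\fc}{\mathbf c}
\newcommand{\fu}{\mathbf u}
\newcommand{\fx}{\mathbf x}
\newcommand{\fy}{\mathbf y}
\newcommand{\fz}{\mathbf z}

\begin{document}

\title[Symbolic powers without splittings]{Symbolic powers of square-free monomial ideals without splittings}
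\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Monta\~no and N\'u\~nez-Betancourt proved that the ordinary and symbolic powers of a square-free monomial ideal with $\mu$ generators all agree once the first $\lceil\mu/2\rceil$ of them do. We give a two-paragraph proof that uses only divisibility of monomials and the pigeonhole principle. It shows more: equality at a single exponent $n\gs\mu/2$ forces equality at $n+1$. A variant gives the sharp bound $\lceil d/2\rceil$ for ideals in $d$ variables, and hence a finite test for the Max-Flow-Min-Cut property. We also include a direct proof that the normalized $a$-invariants and regularity of the symbolic powers converge.
\end{abstract}

\maketitle

\section{Introduction}

The powers of a square-free monomial ideal $I\subseteq R=k[x_1,\ldots,x_d]$ encode a packing problem, and its symbolic powers encode the dual covering problem (see \cite{Survey} for background). Monta\~no and N\'u\~nez-Betancourt \cite{MN} studied these ideals with a characteristic-free analogue of Frobenius splittings. They obtained a new proof of a limit theorem, and a new finite criterion for the equality $I^n=I^{(n)}$. The main purpose of this note is to give a simpler proof of that criterion, Theorem \ref{MainEq} below. We treat the limit theorem as well, so that both of the theorems announced in \cite{MN} receive self-contained proofs.

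The limit theorem is due to Hoa and Trung \cite[Theorems 4.7 and 4.9]{HT}. It settles the square-free monomial case of a question of Herzog, Hoa, and Trung \cite{HHoT}.

\begin{theoremx}[see Theorem \ref{ThmLim} and Corollary \ref{CorReg}]\label{MainLim}
For a square-free monomial ideal $I$ and $0\ls i\ls\dim R/I$, the sequence $a_i(R/I^{(n)})/n$ has a limit in $\mathbb R\cup\{-\infty\}$. Consequently, $\reg(R/I^{(n)})/n$ converges.
\end{theoremx}

Our proof rounds up a multidegree in the \v Cech complex, and it needs no prior linear bound on the regularity. The description of that complex is standard \cite{Tak,MT}, and Seyed Fakhari \cite{SF} has already used it in place of splittings to compare depths of symbolic powers.

The finite criterion has its origin in combinatorial optimization. A conjecture of Conforti and Cornu\'ejols \cite{CC} proposes a description of the ideals $I$ with $I^n=I^{(n)}$ for all $n$. In connection with it, Huneke asked how many exponents have to be tested \cite[Problem 4.6]{MN}. A large bound in terms of $d$ follows from \cite[Theorem 5.6]{HHiT}. The answer found in \cite[Theorem 4.8]{MN} is in terms of the number $\mu(I)$ of minimal generators.

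\begin{theoremx}[see Theorem \ref{ThmEq}]\label{MainEq}
A square-free monomial ideal $I$ satisfies $I^n=I^{(n)}$ for all $n\gs1$ if and only if it does so for $1\ls n\ls\lceil\mu(I)/2\rceil$.
\end{theoremx}

The proof in \cite{MN} has three stages. First, a splitting of $R\subseteq R^{1/2}$, the pigeonhole principle, and an induction give the implication
\begin{equation}\label{EqHalf}
f^2\in I^{2n+1}\ \Longrightarrow\ f\in I^{n+1}
\end{equation}
for all monomials $f$ and all $n$. Next, a second induction, in the Rees algebra, shows that the associated graded ring $\gr_I(R)$ is reduced. Finally, the conclusion is drawn from an external theorem \cite[Corollary 1.6]{HHTZ}, by which reducedness of $\gr_I(R)$ implies the equality of all ordinary and symbolic powers. Nasernejad and Toledo \cite{NT} recently refined the first stage, but they rely on the other two through \cite[Theorem 4.5]{MN}.

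Our proof has no second or third stage, and of the first it keeps one use of the pigeonhole principle. We show that if equality holds at $n$ and fails at $n+1$, then \eqref{EqHalf} fails for that same $n$, because of the identity $f^2=(xf)(f/x)$. This device is borrowed from Lov\'asz's proof of the Lucchesi--Younger theorem \cite{Lov76}. What we contribute is the observation that it fits together with the pigeonhole step in a single degree, so that only the powers $n$ and $n+1$ are ever compared (see Remark \ref{RemCredit}).

H\`a and Morey \cite[Remark 4.8]{HM} noted that the Conforti--Cornu\'ejols conjecture would give the bound $\lceil(d+1)/2\rceil$ in Huneke's question, and this bound is proved unconditionally in \cite{NT}. Combining our argument with the linear algebra over $\FF_2$ used there, we recover the main result of \cite{NT} and lower this bound by one for even $d$.

\begin{theoremx}[see Theorem \ref{ThmRank}]\label{MainDim}
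Theorem \ref{MainEq} remains true with $\lceil d/2\rceil$ in place of $\lceil\mu(I)/2\rceil$.
\end{theoremx}

Odd cycles show that neither bound can be lowered (Example \ref{ExCycle}). Section \ref{SecOpt} restates the bounds for integer programs. The proof of Theorem \ref{MainEq} consists of Remark \ref{RemBasic}, Lemma \ref{LemKey}, and Theorem \ref{ThmEq}; it is independent of Section \ref{SecReg}.

\section{Notation}

Throughout, $k$ is a field, $R=k[x_1,\ldots,x_d]$, and $\mathfrak m=(x_1,\ldots,x_d)$. We fix a square-free monomial ideal $I$, and we exclude the trivial cases $I=0$ and $I=R$. By a \emph{generator} we mean one of the $\mu(I)$ minimal monomial generators of $I$. A monomial lies in $I^n$ exactly when it is divisible by a product of $n$ generators, with repetitions allowed.

For $\fa\in\QQ^d$ and $C\subseteq[d]=\{1,\ldots,d\}$, put $\fa(C)=\sum_{j\in C}a_j$ and $|\fa|=\fa([d])$. The minimal primes of $I$ have the form $P_C=(x_j\mid j\in C)$, where $C$ runs over a family $\cB$ of subsets of $[d]$. The \emph{symbolic powers} of $I$ are the monomial ideals $I^{(n)}=\bigcap_{C\in\cB}P_C^n$ \cite[Proposition 1.4.4]{HH}. Thus $I^{(1)}=I$, $I^n\subseteq I^{(n)}$, and
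\begin{equation}\label{EqSymb}
\fx^\fa\in I^{(n)}\iff \fa(C)\gs n\ \text{ for all } C\in\cB.
\end{equation}

\begin{remark}\label{RemBasic}
Let $f=\fx^\fa$ be a monomial and $n\gs1$.
\begin{enumerate}
\item[(i)] If $f\in I^{(n+1)}$ and a variable $x$ divides $f$, then $f/x\in I^{(n)}$.
\item[(ii)] If $f^2\in I^{(2n-1)}$, then $f\in I^{(n)}$.
\end{enumerate}
Both follow from \eqref{EqSymb}: division by $x$ lowers $\fa(C)$ by at most one, and an integer $\fa(C)$ with $2\fa(C)\gs2n-1$ is at least $n$.
\end{remark}

\section{Limits of $a$-invariants and of the regularity}\label{SecReg}

This section contains the proof of Theorem \ref{MainLim}. For a finitely generated graded $R$-module $M$ we write
$$a_i(M)=\sup\{j\mid\HH{i}{M}_j\neq0\}\quad\text{and}\quad\reg(M)=\max_i\{a_i(M)+i\},$$
where $\sup\emptyset=-\infty$. For $\fu\in\QQ^d$, let $\Gamma(\fu)$ be the family of sets $F\subseteq[d]$ such that
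$$u_j\gs0\text{ for all }j\notin F,\qquad\text{and}\qquad\fu(C)<1\text{ for some }C\in\cB\text{ disjoint from }F.$$
The next lemma is a form of Takayama's formula \cite{Tak} for symbolic powers (compare \cite{MT}).

\begin{lemma}\label{LemCech}
Let $n\gs1$ and $\fa\in\ZZ^d$. The dimension of $\HH{i}{R/I^{(n)}}_\fa$ depends only on $i$ and $\Gamma(\fa/n)$. It is zero if $a_j\gs n$ for some $j$.
\end{lemma}

\begin{proof}
Put $x_F=\prod_{j\in F}x_j$. Local cohomology is computed by the \v Cech complex, whose summands are
$$(R/I^{(n)})_{x_F}=R_{x_F}\Big/\bigcap_{C\in\cB,\ C\cap F=\emptyset}P_C^nR_{x_F},\qquad F\subseteq[d].$$
In degree $\fa$, such a summand has basis $\fx^\fa$ if $F\in\Gamma(\fa/n)$, and is zero otherwise. In these bases, the map between nonzero summands indexed by $F$ and $F\cup\{j\}$ is the usual sign, which depends only on $F$ and $j$. This proves the first assertion.

Suppose that $a_j\gs n$. A set $C$ on which $\fa$ is nonnegative and for which $\fa(C)<n$ cannot contain $j$. Hence, for $j\notin F$, we have $F\in\Gamma(\fa/n)$ if and only if $F\cup\{j\}\in\Gamma(\fa/n)$. In degree $\fa$ the complex is therefore, up to a shift, the mapping cone of an isomorphism, and so it is exact.
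\end{proof}

\begin{thm}[{\cite[Theorem 4.7]{HT}}]\label{ThmLim}
For every $i$,
$$\lim_{n\to\infty}\frac{a_i(R/I^{(n)})}{n}=\sup_{n\gs1}\frac{a_i(R/I^{(n)})}{n}\ls d.$$
\end{thm}

\begin{proof}
The supremum is at most $d$ by Lemma \ref{LemCech}, and there is nothing to prove if it is $-\infty$. Take any $t$ and $\fa$ with $\HH{i}{R/I^{(t)}}_\fa\neq0$. Put $\fu=\fa/t$ and $\fb_n=\lceil n\fu\rceil$, rounding each coordinate up. Then $\fb_n/n\gs\fu$ and $\fb_n/n\to\fu$. Each of the finitely many conditions $u_j\gs0$ and $\fu(C)<1$ keeps its truth value when the coordinates of $\fu$ increase slightly. Hence $\Gamma(\fb_n/n)=\Gamma(\fu)$ for $n\gg0$, and Lemma \ref{LemCech} gives
$$\frac{a_i(R/I^{(n)})}{n}\gs\frac{|\fb_n|}{n}\gs\frac{|\fa|}{t}\qquad\text{for }n\gg0.$$
As $t$ and $\fa$ were arbitrary, the lower limit is at least the supremum.
\end{proof}

\begin{cor}[{\cite[Theorem 4.9]{HT}}]\label{CorReg}
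The sequence $\reg(R/I^{(n)})/n$ converges to the largest of the limits in Theorem \ref{ThmLim}.
\end{cor}

\begin{proof}
The number $\reg(R/I^{(n)})$ is nonnegative, and it differs from $\max_{0\ls i\ls d}a_i(R/I^{(n)})$ by at most $d$.
\end{proof}

\section{Equality of ordinary and symbolic powers}

We now prove Theorems \ref{MainEq} and \ref{MainDim}. The idea is that wherever equality stops holding, we can exhibit many distinct generators.

\begin{lemma}\label{LemKey}
Let $n\gs1$, and suppose that $I^n=I^{(n)}$ but $I^{n+1}\neq I^{(n+1)}$. Then there is a monomial $f\notin I^{n+1}$ whose square is divisible by a product of $2n+1$ distinct generators.
\end{lemma}

\begin{proof}
Take a monomial $h\in I^{(n+1)}\setminus I^{n+1}$. Since $h\in I$, we have $h^{n+1}\in I^{n+1}$. Pass from $h$ to $h^{n+1}$ by multiplying by one variable at a time. Let $f$ be the last monomial on the way that is not in $I^{n+1}$, and let $xf\in I^{n+1}$ be the next one. As $x\mid h$ and $h\mid f$, Remark \ref{RemBasic}(i) gives $f/x\in I^{(n)}=I^n$. Therefore
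$$f^2=(xf)(f/x)\in I^{2n+1},$$
that is, $f^2$ is divisible by a product of $2n+1$ generators.

Suppose that a generator $g$ occurs twice in this product. Then $g\mid f$ and $(f/g)^2\in I^{2n-1}$. Remark \ref{RemBasic}(ii) gives $f/g\in I^{(n)}=I^n$, so $f\in I^{n+1}$, a contradiction.
\end{proof}

\begin{thm}\label{ThmEq}
If $I^n=I^{(n)}$ for one integer $n\gs\mu(I)/2$, then $I^m=I^{(m)}$ for all $m\gs n$. In particular, Theorem \ref{MainEq} holds.
\end{thm}

\begin{proof}
For $m\gs n$ there are fewer than $2m+1$ generators. By Lemma \ref{LemKey}, equality at $m$ implies equality at $m+1$.
\end{proof}

\begin{remark}\label{RemCredit}
Both paragraphs of the proof of Lemma \ref{LemKey} have precedents. The second is the pigeonhole step of \cite[Lemma 4.7 and Theorem 4.8]{MN}, with Remark \ref{RemBasic}(ii) playing the role of \cite[Lemma 3.3]{MN}. The first adapts an argument of Lov\'asz \cite{Lov76} on directed cuts. He subdivides arcs one at a time until the packing number rises, and then joins a packing for the subdivided arc to a packing for the contracted arc. These two packings correspond to $xf$ and $f/x$. See also \cite{Lov75,SS} for general theorems that deduce min-max equalities in hypergraphs from conditions of the type \eqref{EqHalf}. None of these results is invoked above.
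\end{remark}

Odd cycles are known to attain the bound of Theorem \ref{MainEq}; in \cite[Example 4.9]{MN} this is quoted from \cite{LT}. It also follows from Lemma \ref{LemKey}.

\begin{example}\label{ExCycle}
Let $t\gs2$, and let $I$ be the edge ideal of the cycle on $x_1,\ldots,x_{2t-1}$, so that $\mu(I)=d=2t-1$. We claim that the first failure of equality occurs at $t$.

The square of $x_1\cdots x_{2t-1}$ is the product of all the generators. This monomial is thus in $I^{(t)}$ by Remark \ref{RemBasic}(ii), and its degree is too small for it to be in $I^t$. Suppose that the first failure occurs at $n+1<t$, and apply Lemma \ref{LemKey}. The resulting $2n+1$ edges do not exhaust the cycle, so they form disjoint paths. Taking alternate edges in each path, we find $n+1$ pairwise disjoint ones. Their product is square-free and divides $f^2$, so it divides $f$. This contradicts $f\notin I^{n+1}$.

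Adjoining an unused variable shows that the bound $\lceil d/2\rceil$ is attained for $d=2t$ as well.
\end{example}

A repeated generator is the simplest kind of linear dependence modulo $2$. Following \cite[Lemma 2.1]{NT}, we can use any such dependence instead. Our one change is to ignore the parity of one variable. Let $M$ be the $d\times\mu(I)$ matrix whose columns are the exponent vectors of the generators.

\begin{thm}\label{ThmRank}
Fix $j\in[d]$. Let $M_j$ be obtained from $M$ by replacing row $j$ with a row of ones, and let $r$ be its rank over $\FF_2$. If $I^n=I^{(n)}$ for $1\ls n\ls\lceil r/2\rceil$, then $I^n=I^{(n)}$ for all $n\gs1$. Since $r\ls d$, Theorem \ref{MainDim} holds.
\end{thm}

\begin{proof}
Suppose that the first failure occurs at $n+1$. Then $n\gs1$ and $2n+1>r$. Take $f$ and $2n+1$ generators as in Lemma \ref{LemKey}. Some nonempty set of the corresponding columns of $M_j$ has sum zero over $\FF_2$. Because of the row of ones, this set has even size $2s$, where $1\ls s\ls n$. Because of the other rows, the product of these $2s$ generators is $v^2$ or $x_jv^2$ for a monomial $v$.

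In either case $v^2\in I^{(2s-1)}$, by Remark \ref{RemBasic}(i). Moreover $v\mid f$, and $(f/v)^2$ is divisible by the product of the other $2(n+1-s)-1$ generators. Applying Remark \ref{RemBasic}(ii) to $v$ and to $f/v$, we obtain
$$f=v\cdot(f/v)\in I^{(s)}I^{(n+1-s)}=I^sI^{n+1-s}=I^{n+1},$$
a contradiction.
\end{proof}

In \cite[Theorem 1.1]{NT} the row of ones is appended to $M$. That matrix has rank at least $r$, so Theorem \ref{ThmRank} contains their result.

\section{A consequence for linear optimization}\label{SecOpt}

We end with the corresponding improvement of \cite[Theorem 5.2]{MN}, deduced in the same way as there. A \emph{clutter} on $[d]$ is a family of pairwise incomparable subsets, called edges. Consider a clutter with $m\gs1$ nonempty edges and $d\times m$ incidence matrix $M$. For $\fc\in\ZZ^d_{\gs0}$, put
\begin{align*}
\nu(\fc)&=\max\{y_1+\cdots+y_m\mid\fy\in\ZZ^m_{\gs0},\ M\fy\ls\fc\},\\
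\tau(\fc)&=\min\{\fc\cdot\fz\mid\fz\in\ZZ^d_{\gs0},\ M^T\fz\gs\mathbf 1\}.
\end{align*}
The clutter has the \emph{Max-Flow-Min-Cut property} when $\nu(\fc)=\tau(\fc)$ for all $\fc$.

\begin{thm}
Let $N=\lceil\min\{d,m\}/2\rceil$. If $\nu(\fc)=\tau(\fc)$ for all $\fc\in\{0,\ldots,N\}^d$, then the clutter has the Max-Flow-Min-Cut property.
\end{thm}

\begin{proof}
Let $I$ be the ideal with exponent matrix $M$. Then $\fx^\fc\in I^n$ if and only if $\nu(\fc)\gs n$. The members of $\cB$ are the minimal sets that meet every edge, so $\tau(\fc)=\min_{C\in\cB}\fc(C)$. Thus $\fx^\fc\in I^{(n)}$ if and only if $\tau(\fc)\gs n$.

Let $n\ls N$. By \eqref{EqSymb}, a monomial of $I^{(n)}$ stays in $I^{(n)}$ when its exponents larger than $n$ are lowered to $n$. By hypothesis, the lowered monomial lies in $I^n$. Hence $I^n=I^{(n)}$ for $n\ls N$, and then for all $n$ by Theorems \ref{ThmEq} and \ref{ThmRank}. This means that $\nu=\tau$.
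\end{proof}

\end{document}
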